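\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\oD}{\overline{D}}

\title[KMS states for graphs over Artin monoids]{KMS states on the Toeplitz algebras of finite graphs over Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a finitely generated Artin monoid, or more generally a weakly quasi-lattice ordered monoid with a finite Garside family. We find all the KMS states on the Toeplitz algebra of an arbitrary finite $P$-graph, for every generalised gauge dynamics and every real inverse temperature. They are parametrised by invariant traces on the periodicity groups of finitely many critical classes of paths. We also show that the subinvariance relations for an Artin monoid can always be tested on its atoms if and only if the monoid has FC type. This settles a question of Gazdag, Laca and Larsen.
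\end{abstract}
\maketitle

Let $E$ be a finite directed graph with vertex matrix $A$. For $\beta>\ln\rho(A)$, an Huef, Laca, Raeburn and Sims \cite[Theorem~3.1]{HLRS1} parametrised the KMS$_\beta$ states of the gauge dynamics on $\T C^*(E)$ by a simplex with one extreme point for each vertex. The restriction on $\beta$ was removed in \cite{HLRS2}, and generalised gauge dynamics were handled in \cite{CT}. For graphs graded by $\NN^k$, the strongly connected case was studied in \cite{HLRS3,FGLP}. Christensen \cite{C} then found all the KMS states on the Toeplitz algebra of any finite $k$-graph, for dynamics which factor through the degree.

When the grading monoid $P$ is not commutative, the known results are partial. Bruce, Laca, Ramagge and Sims \cite{BLRS} treated $P$ itself at and above the critical inverse temperature. Afsar, Larsen and Neshveyev \cite{ALN} showed, for general product systems, that the gauge-invariant KMS states correspond to the solutions of an infinite system of inequalities, and solved the system for large $\beta$. For right-angled Artin monoids they showed that the inequalities coming from sets of atoms suffice. Gazdag, Laca and Larsen \cite{GLL} extended this reduction to Artin monoids of finite type and to their free and direct products, and asked whether it holds for all Artin monoids.

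Here we give a complete classification for finite $P$-graphs whenever $P$ has a finite Garside family, as every finitely generated Artin monoid does \cite{DDH}. We assume nothing about connectivity, sources, the sign of the dynamics or the size of $\beta$, and we do not assume that the states are gauge-invariant. Our main theorem (Theorem~\ref{main}) attaches to the graph finitely many \emph{classes} of paths, and gives a test, involving two spectral radii and the kernel of a matrix, for a class to carry KMS$_\beta$ states. The states carried by a class are the invariant traces on a periodicity group, which need not be abelian. Our second result (Theorem~\ref{FC}) is that the reduction to atoms holds precisely for the Artin monoids of FC type. In particular it fails in type $\tilde A_2$.

We build on several existing ideas. Neshveyev's theorem \cite{N} converts KMS states into measures and fields of traces. X.~Li \cite{Li} used greedy normal forms to describe the unit spaces of the relevant groupoids and their closed invariant subsets; our classes correspond to the irreducible ones. Passing by M\"obius inversion to a Markov chain of normal forms is a technique of Abbes and his coauthors \cite{AM,AGJM,AJ}. In particular, Abbes and Jug\'e \cite{AJ} proved existence and uniqueness of such measures, and one-dimensionality of an associated kernel, for irreducible partial actions of right-angled Artin monoids on finite sets.

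Section~\ref{sec:back} fixes our conventions, and \S\ref{sec:char} expresses subinvariance in terms of normal forms. We state the main theorem and find the measures in \S\ref{sec:main}, and finish the proof in \S\ref{sec:per} by analysing periodicity. The reduction to atoms is in \S\ref{sec:atoms}, and \S\ref{sec:lit} has comparisons with earlier work and examples. An appendix proves the facts we use about normal forms.

\section{Background}\label{sec:back}

Throughout, $P$ is a submonoid of a countable group $G$ with $P\cap P^{-1}=\{1\}$. If $q\in pP$ we write $p\le q$, and call $p$ a \emph{prefix} and $p^{-1}q$ a \emph{suffix} of $q$. We assume that any $p,q\in P$ with a common upper bound have a least one $p\vee q$. Otherwise we write $p\vee q=\infty$, and we set $\bigvee\emptyset=1$. We also assume that $P$ has a \emph{finite Garside family} $S$. This is a finite generating set which contains the suffixes of its elements, and contains $p\vee q$ whenever $p,q\in S$ and $p\vee q\neq\infty$. For $P=\NN^k$ we can take $S=\{0,1\}^k$. Every finitely generated Artin monoid satisfies these assumptions, by \cite{Paris}, \cite{BS} and \cite[Theorems~1.1 and~1.2]{DDH}.

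A \emph{$P$-graph} is a small category $\Lambda$ with a functor $d:\Lambda\to P$ such that, whenever $d(\lambda)=pq$, there is a unique factorisation $\lambda=\eta\xi$ with $d(\eta)=p$ and $d(\xi)=q$. We write $\Lambda^0$ for the set of vertices and $\Lambda^p=d^{-1}(p)$, and we always assume that $\Lambda$ is \emph{finite}, meaning that every $\Lambda^p$ is finite. We write $\lambda\le\eta$ if $\eta\in\lambda\Lambda$, and $\MCE(\lambda,\eta)$ for the set of common extensions of $\lambda$ and $\eta$ of degree $d(\lambda)\vee d(\eta)$. The Toeplitz algebra $\T C^*(\Lambda)$ is universal for partial isometries $\{s_\lambda:\lambda\in\Lambda\}$ such that the $s_v$ for $v\in\Lambda^0$ are mutually orthogonal projections,
\[
s_\lambda s_\eta=s_{\lambda\eta}\ \text{ if }s(\lambda)=r(\eta),\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_\lambda s_\lambda^*s_\eta s_\eta^*=\sum_{\xi\in\MCE(\lambda,\eta)}s_\xi s_\xi^*.
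\]
Each functor $c:\Lambda\to\RR$ gives a \emph{generalised gauge dynamics} $\alpha_t(s_\lambda)=e^{itc(\lambda)}s_\lambda$. We fix $c$ and $\beta\in\RR$, and put
\[
\omega(\lambda):=e^{-\beta c(\lambda)}.
\]
All traces count as KMS$_0$ states; for the other convention see Remark~\ref{zero}.

A \emph{filter} is a nonempty set $x\subset\Lambda$ which contains the prefixes of its elements and a common extension of any two of them. It contains a unique vertex $r(x)$ and at most one path of each degree. The filters form a compact subset $\Omega$ of $\{0,1\}^\Lambda$, and we identify a path with the filter of its prefixes. Put $Z(\lambda)=\{x\in\Omega:\lambda\in x\}$. Concatenation $x\mapsto\lambda x$ is a homeomorphism of $Z(s(\lambda))$ onto $Z(\lambda)$. Set
\[
\G=\{(\lambda x,d(\lambda)d(\eta)^{-1},\eta x):s(\lambda)=s(\eta)=r(x)\}\subset\Omega\times G\times\Omega .
\]
If $(\lambda,\eta,x)$ and $(\lambda',\eta',x')$ give the same element, then $\lambda\xi=\lambda'\xi'$ for some $\xi\in x$ and $\xi'\in x'$, and comparing degrees in $\eta x$ gives $\eta\xi=\eta'\xi'$. So $\G$ is Spielberg's groupoid of the finitely aligned category $\Lambda$. It is Hausdorff and \'etale, with a basis of compact open bisections obtained by fixing $\lambda,\eta$ and letting $x$ range over a clopen set. By \cite[\S\S6--7]{Sp} we have $\T C^*(\Lambda)\cong C^*(\G)$, where $s_\lambda$ is the indicator function of $\{(\lambda x,d(\lambda),x)\}$. The dynamics comes from the cocycle with value $c(\lambda)-c(\eta)$, which we also call $c$.

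A measure $\mu$ on $\Omega$, or a finitely additive real function $\mu$ on its clopen sets, is \emph{conformal} if $\mu(\lambda U)=\omega(\lambda)\mu(U)$ for all $\lambda$ and all $U\subset Z(s(\lambda))$ in its domain. Write $G_x=\{g\in G:(x,g,x)\in\G\}$, and view states of group $C^*$-algebras as positive-definite functions. By \cite[Theorem~1.3]{N}, the KMS$_\beta$ states correspond bijectively to pairs consisting of a conformal probability measure $\mu$ and a measurable field of states $\tau_x$ of $C^*(G_x)$, modulo $\mu$-null sets, such that for almost all $x$
\begin{equation}\label{invfield}
\tau_x(f)=\tau_y(g^{-1}fg)\quad\text{whenever $(x,g,y)\in\G$ and $f\in G_x$.}
\end{equation}
The state is given on $C_c(\G)$ by
\begin{equation}\label{Nstate}
\phi(F)=\int_\Omega\sum_{f\in G_x}F(x,f,x)\tau_x(f)\,d\mu(x).
\end{equation}
(We have applied the theorem to the cocycle $\beta c$ at inverse temperature $1$. Its remaining condition, that $\tau_x$ vanishes off the kernel of $\beta c$, is automatic, because conformality makes $\{x:\lambda x=\eta x\}$ null unless $\omega(\lambda)=\omega(\eta)$.)

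\section{Characterising KMS states}\label{sec:char}

We call the elements of the finite set $L:=d^{-1}(S)$ \emph{letters}. Vertices are letters, so the sets $L^k$ of products of $k$ letters increase, with union $\Lambda$. Since $S$ is closed under $\vee$, each filter $x$ contains a largest letter $h(x)$. Define $\sigma:\Omega\to\Omega$ by $x=h(x)\sigma(x)$, and put $x_n:=h(\sigma^{n-1}(x))$. For letters $a,b$ we write $a\to b$ if $s(a)=r(b)$ and $h(ab)=a$. A sequence $a_1\to a_2\to\cdots$ is \emph{normal}. A finite normal sequence determines a \emph{cylinder}
\[
[a_1,\dots,a_n]:=\{x\in\Omega:x_i=a_i\text{ for }i\le n\},
\]
and $\B_n$ denotes the algebra of unions of cylinders of length $n$. The next lemma is proved in the appendix.

\begin{lem}\label{nf}
\begin{enumerate}
\item\label{carry} If $\lambda\in L^k$ and $x\in Z(s(\lambda))$, then $h(\lambda x)=h(\lambda x_1)$, and there exists $\lambda'\in L^k$ such that $\lambda x_1=h(\lambda x)\lambda'$ and $\sigma(\lambda x)=\lambda'\sigma(x)$.
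\item\label{greedy} If $\lambda\in x\cap L^k$, then $\lambda\le x_1\cdots x_k$.
\item\label{code} The map $x\mapsto(x_n)$ is a homeomorphism of $\Omega$ onto the space of infinite normal sequences, and $[a_1,\dots,a_n]=a_1\cdots a_{n-1}[a_n]$.
\item\label{delay} Let $a\in L$ and $U\subset Z(s(a))$. If $U\in\B_n$ then $aU\in\B_{n+1}$, and if $aU\in\B_n$ then $U\in\B_n$.
\end{enumerate}
\end{lem}

Two matrices will control everything. The first is the $L\times L$ matrix $N$ with $N(a,b)=\omega(a)$ if $a\to b$, and $N(a,b)=0$ otherwise. We write $N_F$ for its restriction to $F\times F$, with $\rho(N_\emptyset)=0$. The second is the $L\times\Lambda^0$ matrix $M$ determined by the triangular system
\begin{equation}\label{defM}
\sum_{b\in L,\ b\ge a}(Mm)_b=\omega(a)m_{s(a)}\qquad(a\in L,\ m\in\RR^{\Lambda^0}).
\end{equation}
To connect these with \cite{ALN}, define $\Lambda^0\times\Lambda^0$ matrices, for $p\in P$ and finite $J\subset P$, by
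\[
B_p(v,w)=\sum_{\lambda\in v\Lambda^pw}\omega(\lambda),\qquad B_\infty=0,\qquad \Theta_J=\sum_{K\subset J}(-1)^{|K|}B_{\bigvee K}.
\]
A vector $m$ is \emph{subinvariant} if $\Theta_Jm\ge0$ for every finite $J\subset P$. Let $X_J$ be the set of filters which contain no path with degree in $J$, and for $p\in S$ put $J(p)=\{q\in P\setminus\{1\}:pq\in S\}\subset S$. Then
\begin{equation}\label{cylX}
[a]=a\big(Z(s(a))\cap X_{J(d(a))}\big)\quad\text{for }a\in L.
\end{equation}

\begin{prop}\label{char}
Let $m\in\RR^{\Lambda^0}$.
\begin{enumerate}
\item There is a unique conformal finitely additive function $\mu_m$ on the clopen sets of $\Omega$ with $\mu_m(Z(v))=m_v$ for all $v$. It satisfies
\begin{equation}\label{markov}
\mu_m([a_1,\dots,a_n])=\omega(a_1\cdots a_{n-1})(Mm)_{a_n},
\end{equation}
and $NMm=Mm$.
\item The following are equivalent: $m$ is subinvariant; $Mm\ge0$; $\mu_m$ extends to a positive measure.
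\item There is a KMS$_\beta$ state $\phi$ with $\phi(s_v)=m_v$ for all $v$ if and only if $m$ belongs to
\[
\Sigma_\beta:=\Big\{m\in\RR^{\Lambda^0}:Mm\ge0,\ \sum_vm_v=1\Big\}.
\]
One such state is then given by $\phi(s_\lambda s_\eta^*)=\delta_{\lambda,\eta}\,\omega(\lambda)m_{s(\lambda)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The indicator functions of the sets $Z(\lambda)$ span a unital algebra which separates points, so they span the locally constant functions. They are linearly independent, as we see by evaluating a linear combination at a minimal path with nonzero coefficient. So there is a unique additive $\mu_m$ with $\mu_m(Z(\lambda))=\omega(\lambda)m_{s(\lambda)}$. Conformality forces this formula, and follows from it because $\lambda Z(\eta)=Z(\lambda\eta)$. Since $Z(a)=\bigsqcup_{b\ge a}[b]$, equation \eqref{defM} gives $\mu_m([a])=(Mm)_a$. Now Lemma~\ref{nf}\,\eqref{code} gives \eqref{markov}, and $[a]=\bigsqcup_{a\to b}[a,b]$ gives $NMm=Mm$.

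(2) Inclusion--exclusion gives $(\Theta_Jm)_v=\mu_m(Z(v)\cap X_J)$. So positivity of $\mu_m$ implies subinvariance, and subinvariance implies $Mm\ge0$ by \eqref{cylX}. If $Mm\ge0$, then \eqref{markov} shows that $\mu_m$ is positive on clopen sets, and hence it extends to a measure.

(3) This follows from (1), (2) and Neshveyev's theorem. For the last assertion, take each $\tau_x$ to be the indicator function of $\{1\}$.
\end{proof}

\section{KMS states at all inverse temperatures}\label{sec:main}

By Lemma~\ref{nf}\,\eqref{carry}, the formula $\lambda*a:=h(\lambda a)$ defines an action of the category $\Lambda$ on $L$. Say that letters $a$ and $b$ are equivalent if $\Lambda*a=\Lambda*b$. The equivalence classes are the strongly connected components of the finite graph which joins $a$ to $b*a$ for each $b\in Lr(a)$. We reserve the word \emph{class} for an equivalence class $D$ which contains a cycle $a_1\to\cdots\to a_n\to a_1$. For a class $D$, put $\oD:=\Lambda*D$ and
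\[
Y_D:=\{x:x_n\in D\text{ for all large }n\},\qquad K_D:=\{x:x_n\in\oD\text{ for all }n\}.
\]
If $a\to b$ then $a=a*b$. So if a normal sequence ends in $\oD$, then all its letters lie in $\oD$.

\begin{lem}\label{classes}
\begin{enumerate}
\item The sets $Y_D$ form a partition of $\Omega$ into nonempty $\G$-invariant Borel sets.
\item\label{orbit} The orbit of a point of $Y_D$ meets $[a_1,\dots,a_n]$ if and only if $a_n\in\oD$. In particular its closure is $K_D$, and $K_D$ is invariant.
\item\label{succ} If $a\in D$, then there exists $b\in\oD$ with $a\to b$, and every such $b$ is in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\Omega$ the sets $\Lambda*x_n$ increase with $n$, so the letters of $x$ eventually lie in one class $D$. If $x=\eta y$, then Lemma~\ref{nf}\,\eqref{greedy} gives $x_1\cdots x_n=\eta\xi$ for some $n$ and $\xi$, and then $y=\xi\sigma^n(x)$. So the orbit of $x$ consists of the points $\lambda\sigma^n(x)$, and their first letters form the set $\bigcup_n\Lambda*x_{n+1}=\oD$. Since $\oD$ determines $D$, this gives (1), and with Lemma~\ref{nf}\,\eqref{code} it gives (2). For (3), take $x\in[a]\cap Y_D$ and $b=x_2$. For any $b\in\oD$ with $a\to b$ we have $\oD=\Lambda*a\subset\Lambda*b\subset\oD$, so $b\in D$.
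\end{proof}

We say that a class $D$ is \emph{$\beta$-critical} if
\begin{itemize}
\item[(C1)] $\rho(N_{\oD\setminus D})<1=\rho(N_D)$, and
\item[(C2)] the linear system $\{(Mm)_a=0:a\in L\setminus\oD\}$ has a nonzero solution $m\in\RR^{\Lambda^0}$.
\end{itemize}

Next we attach two groups to each class $D$. Choose a strongly connected component $C$ of the graph $(D,\to)$ from which no arrow leads to $D\setminus C$, and choose $o\in C$. For $a\in C$ put $V_a:=[a]\cap K_D$. By Lemma~\ref{classes}\,\eqref{succ}, this is the set of normal sequences in $C$ which start with $a$, and it is a nonempty subset of $Y_D$. For $k\geq1$ and $g\in G$, let
\[
\Fix_k(g):=\{\lambda y:\lambda,\eta\in L^k,\ \lambda y=\eta y,\ d(\lambda)d(\eta)^{-1}=g\},
\]
which is closed in $\Omega$. Define
\begin{align*}
\Per_D&:=\{g\in G:V_o\subset\Fix_k(g)\text{ for some }k\},\\
\Gamma_D&:=\langle\, g\in G:(x,g,y)\in\G\text{ for some }x,y\in V_o\,\rangle.
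\end{align*}
Lemma~\ref{per} will show that $\Per_D$ is a normal subgroup of $\Gamma_D$. The classes and these groups are independent of $c$ and $\beta$.

Let $T_D$ be the cone of positive functionals on $C^*(\Per_D)$ which are invariant under conjugation by $\Gamma_D$; they are all traces. We view $\tau\in T_D$ as a function on $G$ which vanishes off $\Per_D$. For $x\in Y_D$ there exists $(x,g,y)\in\G$ with $y\in V_o$, by Lemma~\ref{classes}\,\eqref{orbit}, and we set
\begin{equation}\label{deffield}
\tau_x(f):=\tau(g^{-1}fg)\quad\text{for }f\in G_x.
\end{equation}
Two choices of $g$ differ by an element of $\Gamma_D$, so $\tau_x$ is well defined.

\begin{thm}\label{main}
Let $P$ be as in \S\ref{sec:back}, let $\Lambda$ be a finite $P$-graph, let $c:\Lambda\to\RR$ be a functor, and let $\beta\in\RR$. Write $\mathcal{C}_\beta$ for the set of $\beta$-critical classes.
\begin{enumerate}
\item\label{ma} For $D\in\mathcal{C}_\beta$, the solutions in \textup{(C2)} are the multiples of a unique vector $m^D\in\Sigma_\beta$. The $m^D$ are linearly independent, and $\Sigma_\beta$ is their convex hull. In particular, $|\mathcal{C}_\beta|\le|\Lambda^0|$.
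\item\label{mb} For $D\in\mathcal{C}_\beta$ and $\tau\in T_D$, there is a positive KMS$_\beta$ functional $\phi_{D,\tau}$ on $(\T C^*(\Lambda),\alpha)$, of norm $\tau(1)$, such that
\begin{equation}\label{formula}
\phi_{D,\tau}(s_\lambda s_\eta^*)=e^{-\beta c(\lambda)}\int_{\{x\in Y_D:\ \lambda x=\eta x\}}\tau_x\big(d(\eta)^{-1}d(\lambda)\big)\,d\mu_{m^D}(x)
\end{equation}
whenever $s(\lambda)=s(\eta)$.
\item\label{mc} The map $(\tau_D)\mapsto\sum_D\phi_{D,\tau_D}$ is an affine homeomorphism of
\[
\Big\{(\tau_D)\in\prod_{D\in\mathcal{C}_\beta}T_D:\sum_D\tau_D(1)=1\Big\}
\]
onto the simplex of KMS$_\beta$ states of $(\T C^*(\Lambda),\alpha)$.
\end{enumerate}
\end{thm}

The first part rests on the following result.

\begin{prop}\label{measures}
A class $D$ is $\beta$-critical if and only if there is a conformal probability measure concentrated on $Y_D$. This measure is then unique, it has support $K_D$, and it equals $\mu_{m^D}$ for a vector $m^D$ which spans the solutions in \textup{(C2)}.
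\end{prop}

\begin{proof}
Write $F=\oD\setminus D$. For any positive conformal measure $\mu=\mu_m$, with $z:=Mm$, equation \eqref{markov} gives
\begin{equation}\label{stayF}
\mu\{x:x_1,\dots,x_n\in F\}=\big\|N_F^{n-1}(z|_F)\big\|_1 .
\end{equation}

Suppose first that $\mu=\mu_m$ is nonzero, positive and concentrated on $Y_D$. If $a\notin\oD$, then $[a]$ misses $Y_D$ and $z_a=0$. If $a\in\oD$, then countably many $\G$-translates of subsets of $[a]$ cover $Y_D$, so $z_a>0$. Hence (C2) holds, and $\mu$ has support $K_D$. Since $z|_{\oD}$ is a strictly positive fixed vector for $N_{\oD}$, we have $\rho(N_{\oD})=1$. The left side of \eqref{stayF} tends to $0$ and $z|_F$ is strictly positive, so $\rho(N_F)<1$. By Lemma~\ref{classes}\,\eqref{succ} the matrix $N_{\oD}$ is block triangular, and (C1) follows.

If $\mu_{m'}$ is another such measure, let $t=\min_{a\in\oD}(Mm')_a/z_a$. By Proposition~\ref{char}, $\mu_{m'}-t\mu$ is a positive conformal measure. It is concentrated on $Y_D$ and vanishes on some $[a]$ with $a\in\oD$, so it is zero by the previous paragraph. This proves uniqueness.

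Now suppose that $D$ is $\beta$-critical. We observe that
\begin{itemize}
\item[($\dagger$)] a positive conformal measure which vanishes on $[a]$ for all $a\notin\oD$ is concentrated on $Y_D$.
\end{itemize}
Indeed, it is concentrated on $K_D$ by \eqref{markov}. By \eqref{stayF} and (C1) almost every $x$ has a letter in $D$, and then $x\in Y_D$ by Lemma~\ref{classes}\,\eqref{succ}.

Take a nonzero solution $m$ in (C2), and put $z=Mm$, which is nonzero by \eqref{defM}. We do not know yet that $z$ has constant sign, so we use a limiting procedure in the style of Patterson. For $U\in\B_n$, let $\nu_n(U)$ be the sum of $|\mu_m(Q)|$ over the cylinders $Q\subset U$ of length $n$, and put $R_n=\nu_n(\Omega)$. The triangle inequality, applied to $U$ and to its complement, gives
\begin{equation}\label{increments}
0\le\nu_{n+1}(U)-\nu_n(U)\le R_{n+1}-R_n\quad\text{for }U\in\B_n.
\end{equation}
By \eqref{markov}, $R_n=\|N_{\oD}^{n-1}|z|\,\|_1$. So the $R_n$ are positive and nondecreasing, and they grow subexponentially because $\rho(N_{\oD})=1$. Thus there is a subsequence along which $R_{n+1}/R_n\to1$. After refining it, we may suppose that $\nu_n(U)/R_n$ converges for every clopen $U$. The limit defines a probability measure $\mu$ which vanishes on $[a]$ for $a\notin\oD$.

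Let $a\in L$, let $U\subset Z(s(a))$ be clopen, and take $n$ so large that $U,aU\in\B_n$. By Lemma~\ref{nf}\,\eqref{delay}, the cylinders of length $n$ in $aU$ pull back to a partition of $U$ by sets in $\B_n$, and those in $U$ push forward to a partition of $aU$ by sets in $\B_{n+1}$. Since $\mu_m$ is conformal, we obtain
\[
\nu_n(aU)\le\omega(a)\nu_n(U)\le\nu_{n+1}(aU).
\]
Dividing by $R_n$ and using \eqref{increments} gives $\mu(aU)=\omega(a)\mu(U)$. The letters generate $\Lambda$, so $\mu$ is conformal, and by ($\dagger$) it is concentrated on $Y_D$. Write $\mu=\mu_{m^D}$.

Finally, $Mm^D$ is strictly positive on $\oD$. So for any solution $m$ in (C2) and small $t>0$, the measure $\mu_{m^D+tm}$ is positive. By ($\dagger$) and uniqueness it is a multiple of $\mu$, and hence $m\in\RR m^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{ma}]
For $m\in\Sigma_\beta$, the restrictions of $\mu_m$ to the invariant sets $Y_D$ are conformal. So Proposition~\ref{measures} gives $\mu_m=\sum_{D\in\mathcal{C}_\beta}\mu_m(Y_D)\mu_{m^D}$. The measures $\mu_{m^D}$ are mutually singular and $m\mapsto\mu_m$ is linear, so the $m^D$ are linearly independent.
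\end{proof}

The states found in \cite[Theorem~3.1]{HLRS1} come from the simplest classes.

\begin{cor}\label{gibbs}
For $v\in\Lambda^0$ put $y_v=\sum_{\lambda\in\Lambda v}e^{-\beta c(\lambda)}$.
\begin{enumerate}
\item Each $\{v\}$ is a class with trivial periodicity group, and it is $\beta$-critical if and only if $y_v<\infty$. In that case $m^{\{v\}}_w=y_v^{-1}\sum_{\lambda\in w\Lambda v}e^{-\beta c(\lambda)}$.
\item If every $y_v$ is finite, then there are no other $\beta$-critical classes.
\item If $c>0$ on $\Lambda\setminus\Lambda^0$, then each of the other classes is $\beta$-critical for at most one $\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $v\to v$, and $\lambda*a=v$ forces $\lambda=a=v$. So $\{v\}$ is a class, and $Y_{\{v\}}=\Lambda v$. The isotropy at these points is trivial because $\Lambda$ is cancellative, and a measure on $\Lambda v$ is conformal exactly when its point masses are proportional to $\omega$. So (1) follows from Proposition~\ref{measures}. Part (2) holds because $|\mathcal{C}_\beta|\le|\Lambda^0|$. In (3), $D$ contains a cycle and no vertices, so $\rho(N_D)$ is strictly decreasing in $\beta$.
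\end{proof}

\section{Periodicity}\label{sec:per}

We fix a class $D$, with $C$ and $o$ as above. Let $\G_k$ be the set of elements $(\lambda y,d(\lambda)d(\eta)^{-1},\eta y)$ with $\lambda,\eta\in L^k$. These compact open sets increase to $\G$, so each compact subset of $\G$ lies in one of them. We have $\Fix_k(g)=\{x:(x,g,x)\in\G_k\}$, and this set is empty unless $g$ belongs to the finite set $F_k:=d(L^k)d(L^k)^{-1}$. The key point is that shifting does not increase $k$:
\begin{equation}\label{shiftfix}
x\in\Fix_k(g)\ \Longrightarrow\ \sigma(x)\in\Fix_k\big(d(x_1)^{-1}g\,d(x_1)\big).
\end{equation}
To see this, write $x=\lambda y=\eta y$ with $\lambda,\eta\in L^k$ and $g=d(\lambda)d(\eta)^{-1}$. Lemma~\ref{nf}\,\eqref{carry} gives $\lambda',\eta'\in L^k$ with $\lambda y_1=x_1\lambda'$ and $\eta y_1=x_1\eta'$. Then $\sigma(x)=\lambda'\sigma(y)=\eta'\sigma(y)$, and $d(\lambda')d(\eta')^{-1}=d(x_1)^{-1}g\,d(x_1)$.

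For $a\in C$, put $H_a^k:=\{g:V_a\subset\Fix_k(g)\}\subset F_k$ and $H_a:=\bigcup_kH_a^k$. Thus $\Per_D=H_o$. Since $\G_k^{-1}=\G_k$ and $\G_k\G_k$ is compact, each $H_a$ is a group. We abbreviate $p_n(x):=d(x_1\cdots x_n)$.

\begin{lem}\label{per}
\begin{enumerate}
\item\label{conj} For $x\in V_o$ and all $n,k$, we have $p_n(x)^{-1}H_o^k\,p_n(x)=H^k_{x_{n+1}}$.
\item $\Per_D$ is a normal subgroup of $\Gamma_D$.
\item\label{ae} If $D$ is $\beta$-critical, then $G_x=\Per_D$ for $\mu_{m^D}$-almost every $x\in V_o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a\to b$ in $C$, then $aV_b\subset V_a$, so \eqref{shiftfix} gives $d(a)^{-1}H_a^k\,d(a)\subset H_b^k$. These sets are finite and every arrow in $C$ lies on a cycle, so the inclusion is an equality. Now iterate.

(2) Clearly $\Per_D\subset\Gamma_D$. Suppose that $(x,g,y)\in\G$ with $x,y\in V_o$, and that $f\in H_o$. Choose a compact open bisection containing $(x,g,y)$ whose elements have middle coordinate $g$, whose range lies in $[o]$, and whose source is a cylinder $Q=[y_1,\dots,y_{n+1}]$. Since $K_D$ is invariant, the bisection carries $Q\cap K_D$ into $V_o$. By compactness there exists $l$ such that $Q\cap K_D\subset\Fix_l(g^{-1}fg)$. Applying \eqref{shiftfix} $n$ times shows that $p_n(y)^{-1}g^{-1}fg\,p_n(y)\in H_{y_{n+1}}$, and then (1) gives $g^{-1}fg\in H_o$. The given generating set of $\Gamma_D$ is symmetric, so this suffices.

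(3) Write $\mu=\mu_{m^D}$, and fix $k$ and $g$. By the martingale convergence theorem, almost every $x\in V_o\cap\Fix_k(g)$ satisfies
\[
\mu\big(\Fix_k(g)\,\big|\,[x_1,\dots,x_{n+1}]\big)\to1 .
\]
Take such an $x$, and put $g_n=p_n(x)^{-1}g\,p_n(x)$, which lies in $F_k$ by \eqref{shiftfix}. The map $\sigma^n$ takes $[x_1,\dots,x_{n+1}]$ bijectively onto $[x_{n+1}]$, multiplies $\mu$ by a constant there, and takes the points of $\Fix_k(g)$ in this cylinder into $\Fix_k(g_n)$. Hence $\mu(\Fix_k(g_n)\,|\,[x_{n+1}])\to1$. This sequence takes only finitely many values, so it equals $1$ for large $n$. Since $\Fix_k(g_n)$ is closed and $\mu$ has support $K_D$, we then have $g_n\in H^k_{x_{n+1}}$, and (1) gives $g\in H_o$. There are countably many pairs $(k,g)$, so $G_x\subset\Per_D$ almost everywhere on $V_o$. The reverse inclusion holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{mb}]
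By homogeneity we may assume that $\tau(1)=1$. The extension of $\tau$ by zero is positive definite on $G$, so \eqref{deffield} defines a state of $C^*(G_x)$ for each $x\in Y_D$. This field satisfies \eqref{invfield} by construction. It is measurable because $V_o$ is open in $K_D$, so that one $g$ serves for all points of $Y_D$ near a given one. Let $\phi_{D,\tau}$ be the KMS$_\beta$ state associated to this field and the measure $\mu_{m^D}$. Applying \eqref{Nstate} to $s_\lambda s_\eta^*$ gives the integral of $\tau_{\lambda x}(d(\lambda)d(\eta)^{-1})$ over the points $\lambda x$ with $\lambda x=\eta x$. Conformality and \eqref{invfield} turn this into \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{mc}]
The map is affine, and it is continuous by \eqref{formula} and dominated convergence. The state $\sum_D\phi_{D,\tau_D}$ determines its measure $\sum_D\tau_D(1)\mu_{m^D}$, and its field almost everywhere. If $\tau_D\neq0$, then $V_o$ has positive measure and the field equals $\tau_D/\tau_D(1)$ there. So the map is injective. Its domain is compact, so it remains to prove surjectivity.

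The measure of a KMS$_\beta$ state is a convex combination of the $\mu_{m^D}$, and these live on disjoint invariant sets. So it suffices to fix $D\in\mathcal{C}_\beta$ and show that every measurable field $(\tau_x)$ which satisfies \eqref{invfield} for $\mu=\mu_{m^D}$ is of the form \eqref{deffield}.

Let $\mu_o$ be the normalised restriction of $\mu$ to $V_o$. By \eqref{markov}, it is the law of an irreducible Markov chain on the finite set $C$, started at $o$. So almost every $x$ has $x_{n+1}=o$ for infinitely many $n$. Fix $k$, and define
\[
\Phi:V_o\to\ell^2(H_o^k)\quad\text{by}\quad\Phi(x)=(\tau_x(f))_{f\in H_o^k},\qquad\text{and}\qquad\bar\Phi=\int\Phi\,d\mu_o .
\]
When $x_{n+1}=o$, conjugation by $p_n(x)$ permutes $H_o^k$, by Lemma~\ref{per}\,\eqref{conj}. So \eqref{invfield} says that $\Phi(x)$ is obtained from $\Phi(\sigma^n(x))$ by a permutation of coordinates which depends only on $x_1,\dots,x_n$. Conditioned on the cylinder $[x_1,\dots,x_{n+1}]$, the point $\sigma^n(x)$ has law $\mu_o$. Hence the average of $\Phi$ over this cylinder is a permutation of $\bar\Phi$. These averages converge to $\Phi(x)$ almost everywhere, so $\|\Phi(x)\|=\|\bar\Phi\|$ almost everywhere. Thus
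\[
\int\|\Phi-\bar\Phi\|^2\,d\mu_o=\int\|\Phi\|^2\,d\mu_o-\|\bar\Phi\|^2=0 .
\]
Since $k$ was arbitrary, Lemma~\ref{per}\,\eqref{ae} now gives a state $\tau$ of $C^*(\Per_D)$ such that $\tau_x=\tau$ for almost all $x\in V_o$.

Suppose that $(x,g,y)\in\G$ with $x,y\in V_o$. Then every $x'$ in some neighbourhood of $x$ in $V_o$ has $(x',g,y')\in\G$ for some $y'\in V_o$. This neighbourhood has positive measure, and $\G$ preserves null sets, so \eqref{invfield} gives $\tau(f)=\tau(g^{-1}fg)$ for all $f\in\Per_D$. Thus $\tau\in T_D$. Finally, every orbit in $Y_D$ meets $V_o$, so \eqref{invfield} shows that \eqref{deffield} holds almost everywhere.
\end{proof}

\begin{rmk}\label{zero}
In \cite{HLRS1}, KMS$_0$ states are required to be $\alpha$-invariant. For each $t$, the characters $f\mapsto e^{itc(x,f,x)}$ of $G_x$ form a field satisfying \eqref{invfield}. So when $D$ is $0$-critical, the preceding proof shows that $c$ induces a single homomorphism $\Per_D\to\RR$. The $\alpha$-invariant traces are those for which each $\tau_D$ vanishes off the kernel of this homomorphism.
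\end{rmk}

\begin{rmk}
Let $K\subset\Omega$ be closed and invariant; for example, $K$ could be the boundary which defines the Cuntz--Krieger algebra. Applying Neshveyev's theorem to $\G|_K$ shows that the KMS$_\beta$ states of the quotient $C^*(\G|_K)$ are those for which $\tau_D=0$ unless $K_D\subset K$.
\end{rmk}

\section{Reduction to the atoms}\label{sec:atoms}

In this section $P$ is an Artin monoid with finite set of atoms $I$, Coxeter matrix $(n_{ij})$ and length function $|\cdot|$. A subset $T\subset I$ is \emph{spherical} if its Coxeter group $W_T$ is finite. The monoid has \emph{FC type} if $T$ is spherical whenever $n_{ij}<\infty$ for all $i,j\in T$. Reduced words identify $W_T$ with a subset of $P$ which is closed under prefixes and suffixes. The set $T$ has an upper bound in $P$ if and only if it is spherical, and then $W_T$ is the set of prefixes of $\Delta_T:=\bigvee T$ \cite{BS}.

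We recall the question from \cite{GLL}. A compactly aligned product system of essential correspondences over $P$ gives induction operators $\mathsf F_p$ on the finite positive traces of its coefficient algebra. They are additive, positively homogeneous and monotone, and satisfy $\mathsf F_{pq}\tau=\mathsf F_p\mathsf F_q\tau$ when $\mathsf F_q\tau$ is finite \cite[\S3]{GLL}. Given a homomorphism $\kappa:P\to(0,\infty)$, the \emph{positivity condition} on a tracial state $\tau$ is that
\begin{equation}\label{pos}
\sum_{K\subset J,\ \bigvee K\ne\infty}(-1)^{|K|}\,\kappa({\textstyle\bigvee K})\,\mathsf F_{\bigvee K}\tau\ge0
\end{equation}
for all finite $J\subset P$. Positivity \emph{reduces to the atoms} if, for all such data, the inequalities with $J\subset I$ imply the others. A finite $P$-graph gives a product system with fibres $C(\Lambda^p)$. For the gauge dynamics $c=|d(\cdot)|$ and $\kappa(p)=e^{-\beta|p|}$, the inequality \eqref{pos} for this system is $\Theta_Jm\ge0$.

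\begin{thm}\label{FC}
Let $P$ be a finitely generated Artin monoid.
\begin{enumerate}
\item\label{yes} If $P$ has FC type, then positivity reduces to the atoms.
\item\label{no} If $P$ does not have FC type, then there is a finite $P$-graph $\Lambda$ with the following property. For the gauge dynamics and $\beta=\ln2$, the uniform probability measure $m$ on $\Lambda^0$ satisfies $\Theta_Jm\ge0$ for all $J\subset I$, but is not subinvariant. So positivity does not reduce to the atoms.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{FC}\,\eqref{yes}]
Let $S$ be the union of the $W_T$ over the spherical sets $T$. It is finite, contains $I$, and is closed under prefixes and suffixes. We check that it is closed under $\vee$, as in Dehornoy's treatment of FC type \cite{D}. Let $p,q\in S$, and let $T$ and $T'$ be the spherical sets of atoms which occur in them. Suppose that $n_{ij}=\infty$ for some $i,j\in T\cup T'$; we may assume that $i\in T\setminus T'$ and $j\in T'\setminus T$. The two sides of a defining relation contain the same atoms, and never contain both $i$ and $j$. So the relations do not alter which of $i$ and $j$ occurs first in a word, and hence $p\vee q=\infty$. If there is no such pair, then $T\cup T'$ is spherical, and $p\vee q\le\Delta_{T\cup T'}$ belongs to $S$. Thus $S$ is a finite Garside family.

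We now apply \S\ref{sec:char} to the $P$-graph $\Lambda=P$. Since $S$ is closed under prefixes, $X_{J(p)}=X_{J(p)\cap I}$ for $p\in S$. So by \eqref{cylX} and Lemma~\ref{nf}\,\eqref{code}, every cylinder has the form $qX_{J'}$ with $J'\subset I$. For finite $J\subset P$, the clopen set $X_J$ is therefore a finite disjoint union $\bigsqcup_lq_lX_{J_l}$ with each $J_l\subset I$. Let $\theta_J=\sum_{K\subset J}(-1)^{|K|}\bigvee K$ in the monoid ring $\ZZ[P]$, omitting the terms $\infty$. The linear map which sends $p$ to the indicator function of $Z(p)$ is injective, and it sends $q\theta_J$ to the indicator function of $qX_J$. Hence
\begin{equation}\label{formal}
\theta_J=\sum_lq_l\theta_{J_l}.
\end{equation}

Suppose that $\tau$ satisfies \eqref{pos} for subsets of $I$. The singletons give $\kappa(i)\mathsf F_i\tau\le\tau$, and by induction $\kappa(p)\mathsf F_p\tau\le\tau$ for all $p$. So $p\mapsto\kappa(p)\mathsf F_p\tau$ extends to a linear map $\Psi$ on $\ZZ[P]$. Each $\Psi(\theta_{J_l})$ is a positive trace, and $\Psi(q_l\theta_{J_l})=\kappa(q_l)\mathsf F_{q_l}\Psi(\theta_{J_l})\ge0$. Thus \eqref{formal} gives $\Psi(\theta_J)\ge0$, which is \eqref{pos}.
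\end{proof}

\begin{proof}[Proof of Theorem~\ref{FC}\,\eqref{no}]
Choose $T\subset I$ minimal among the non-spherical sets in which every $n_{ij}$ is finite. Then $|T|\ge3$, and every proper subset of $T$ is spherical. For $w\in W_T\subset P$, define the \emph{cone}
\[
U(w):=\{p\in P:wp\in W_T\},
\]
where the product is taken in $P$. It consists of the $p\in W_T$ for which lengths add in the Coxeter group, and it is closed under prefixes. There are only finitely many cones, because the reduced words of $W_T$ form a regular language (\cite{BH}; see \cite[\S4.8]{BB}). If $U=U(w)$ and $p\in U$, then $U\cdot p:=\{q\in P:pq\in U\}$ equals $U(wp)$.

Let $\Lambda^0$ be the set of cones $U(w)$ with $w\ne1$, and put
\[
\Lambda:=\big\{(U,p,\xi):U\in\Lambda^0,\ p\in U,\ \xi\in\{0,1\}^{|p|}\big\}.
\]
The path $(U,p,\xi)$ has range $U$, source $U\cdot p$ and degree $p$, and composition is given by $(U,p,\xi)(U\cdot p,q,\xi')=(U,pq,\xi\xi')$. Since cones are closed under prefixes, $\Lambda$ is a finite $P$-graph. At $\beta=\ln2$, the constant vector $\mathbf 1$ has $(B_p\mathbf 1)_U=1$ if $p\in U$, and $(B_p\mathbf 1)_U=0$ otherwise.

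Let $U=U(w)$ with $w\ne1$. The last atom of a reduced word for $w$ is not in $U$, so $U\cap I$ is a proper subset of $T$. Every $K\subset U\cap I$ is therefore spherical. Moreover $w$ is the shortest element of its coset modulo $W_K$, so $\bigvee K=\Delta_K$ belongs to $U$ \cite[\S2.4]{BB}. If $K\subset I$ is not contained in $U$, then $\bigvee K\notin U$. Hence for every $J\subset I$,
\[
(\Theta_J\mathbf 1)_U=\sum_{K\subset J\cap U}(-1)^{|K|}\in\{0,1\}.
\]

On the other hand, choose distinct $i,j\in T$, and write $\Delta_{T\setminus\{j\}}=ip$ and $i\vee j=iq$. Both products lie in $W_T$, so $p,q\in U(i)$. A common upper bound for $ip$ and $iq$ would be an upper bound for $T$, so $p\vee q=\infty$. Thus $(\Theta_{\{p,q\}}\mathbf 1)_{U(i)}=1-1-1=-1$.
\end{proof}

\begin{rmk}
With an arbitrary finite Garside family $S$, the argument for \eqref{formal} gives the same identity with each $J_l\subset S$. So for every finitely generated Artin monoid, finitely many of the inequalities \eqref{pos} suffice. This can also be obtained by combining \cite[\S5]{GLL} with \cite{DDH}.
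\end{rmk}

\section{Connections with the literature}\label{sec:lit}

\subsection{Directed graphs}
Take $P=\NN$ and $\Lambda=E^*$, so that $L=E^0\cup E^1$. For the gauge dynamics and $\beta>\ln\rho(A)$, every $y_v$ is finite. Theorem~\ref{main} and Corollary~\ref{gibbs} then say that the KMS$_\beta$ states are parametrised by the vectors
\[
\sum_v\epsilon_vy_vm^{\{v\}}=(1-e^{-\beta}A)^{-1}\epsilon\qquad\text{with $\epsilon\ge0$ and $\epsilon\cdot y=1$.}
\]
This is \cite[Theorem~3.1]{HLRS1}.

The remaining classes are the edge sets of the strongly connected components $H\subset E^0$ which contain a cycle. Let $H'=\{v\notin H:vE^*H\ne\emptyset\}$, and let $B$ be the weighted vertex matrix. Condition (C1) says that $\rho(B_{H'})<1=\rho(B_H)$. Here it implies (C2), because the Perron--Frobenius eigenvector $u$ of $B_H$ extends to a fixed vector of $B$, equal to $(1-B_{H'})^{-1}B_{H',H}u$ on $H'$ and zero off $H\cup H'$. The periodicity group is $n\ZZ$ if the component is a cycle of length $n$, and is trivial otherwise. So we recover the descriptions in \cite{HLRS2,CT}.

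\subsection{Higher-rank graphs}
For $P=\NN^k$, each $\Gamma_D$ acts trivially. So the extreme KMS$_\beta$ states are indexed by pairs consisting of a $\beta$-critical class $D$ and a character of $\Per_D\subset\ZZ^k$. When $c$ factors through $d$, this is another form of Christensen's classification \cite{C}. Theorem~\ref{main} also covers the more general dynamics considered for strongly connected $k$-graphs in \cite{FGLP}.

Condition (C2) cannot be omitted once $k\ge2$. Consider a $2$-graph with one vertex, two edges of one colour and three of the other, with $c=1$ on edges. The class $D=\oD=\Lambda^{(1,1)}$ satisfies (C1) when $6e^{-2\beta}=1$, whereas (C2) requires $2e^{-\beta}=3e^{-\beta}=1$.

\subsection{Braid monoids}
Let $P=\langle i,j:iji=jij\rangle^+$, let $G$ be the braid group on three strands, and let $S$ be the set of prefixes of $\Delta=iji$. Fix $n\ge2$, and consider the one-vertex $P$-graph
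\[
\Lambda=\{(p,\xi):p\in P,\ \xi\in\{1,\dots,n\}^{|p|}\}
\]
with the gauge dynamics. With $t=ne^{-\beta}$, the entries of $M$ are positive multiples of $(1-t)(1-t-t^2)$, $1-t$ and $1$. So KMS$_\beta$ states exist exactly when $\beta\ge\ln n+\ln\frac{1+\sqrt5}2$ or $\beta=\ln n$. This is a translate of the gap for braid monoids exhibited in \cite{GLL}.

At $\beta=\ln n$ the critical class is $D=\Lambda^\Delta$, and $Y_D$ is a copy of $\{1,\dots,n\}^\NN$ on which $(p,\xi)$ acts by prefixing $\xi$. It follows that $\Gamma_D=G$, and that $\Per_D$ is the kernel of the length homomorphism $G\to\ZZ$, which is free of rank two. So the KMS$_{\ln n}$ states are the $G$-invariant traces on the full $C^*$-algebra of this free group. In particular, the characters which suffice for $k$-graphs do not suffice in Theorem~\ref{main}, even when $c$ and $\beta$ are positive.

\appendix
\section{Normal forms of filters}

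Lemma~\ref{nf} belongs to standard Garside theory (compare \cite{DDGKM,Li}). We include a proof in our conventions.

\begin{proof}[Proof of Lemma~\ref{nf}]
\eqref{carry} Suppose first that $\lambda=a$ is a letter. Then $h(ax)=ab$ for some $b\in x$, and $b$ is a letter because $S$ is closed under suffixes. So $x_1=ba'$, where $a'$ is again a letter. Thus $ax_1=h(ax)a'$. This implies both $h(ax)=h(ax_1)$ and $\sigma(ax)=a'\sigma(x)$. For $\lambda=a\eta$ with $\eta\in L^{k-1}$, induction gives
\[
h(a\eta x)=h(a\,h(\eta x))=h(a\,h(\eta x_1))=h(a\eta x_1),
\]
and $a\eta x_1=a\,h(\eta x)\eta'=h(a\eta x)a'\eta'$ with $a'\eta'\in L^k$. The formula for $\sigma(\lambda x)$ follows.

Iterating the case $k=1$ shows that for $a\in L$ and $y=ax$,
\begin{equation}\label{iter}
ax_1\cdots x_n=y_1\cdots y_na''\quad\text{and}\quad\sigma^n(y)=a''\sigma^n(x)\quad\text{for some }a''\in L,
\end{equation}
and that $y_1,\dots,y_n$ depend only on $a,x_1,\dots,x_n$.

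\eqref{greedy} The case $k=1$ is the definition of $h$. Suppose that $a\eta\in y$ with $a\in L$ and $\eta\in L^{k-1}$, and write $y=ax$. By induction $\eta\le x_1\cdots x_{k-1}$. In \eqref{iter} with $n=k-1$, the letter $a''$ belongs to $\sigma^{k-1}(y)$, so $a''\le y_k$. Hence $a\eta\le y_1\cdots y_k$.

\eqref{code} By \eqref{carry} we have $x_n=h(x_n\sigma^n(x))=h(x_nx_{n+1})$, so $(x_n)$ is normal, and by \eqref{greedy} it determines $x$. Conversely, given a normal sequence $(a_n)$, let $x$ be the set of prefixes of the paths $a_1\cdots a_n$. Repeated use of \eqref{carry} gives $h(a_1\cdots a_n)=a_1$ for all $n$. So $h(x)=a_1$, and $\sigma(x)$ is the filter associated to $(a_{n+1})$. Thus $x_n=a_n$ for all $n$. If $a\to b$ and $y\in[b]$, then $h(ay)=h(ab)=a$, and this gives the formula for cylinders. Each $[a]=Z(a)\setminus\bigcup_{a<b\in L}Z(b)$ is clopen, and hence so is every cylinder. So our bijection is continuous, and it is a homeomorphism by compactness.

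\eqref{delay} The first $n$ letters of $ax$ are determined by those of $x$, which gives the second assertion. For the first, note that $y\in Z(a)$ if and only if $y_1=ab$ for a letter $b$, and that $y=ax$ then holds for $x=b\sigma(y)$. So the first $n$ letters of $x$ are determined by the first $n+1$ letters of $y$.
\end{proof}

\end{document}
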